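\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\coker{\operatorname{coker}}
\newcommand\im{\operatorname{im}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\GL{\operatorname{GL}}
\newcommand{\ffi}{\varphi}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
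\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Exterior powers of generic cokernels]{Exterior powers of generic
cokernels and their minimal free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic map $F \to G$ of free modules induces maps
$\wedge^a F \otimes \wedge^b G \to \wedge^{a+b} G$. The problem of resolving
their cokernels goes back to Buchsbaum and Eisenbud. For $a=1$ these modules
are the exterior powers of the cokernel of $F \to G$.

We show that a minimal free resolution exists once the integer
$(a+1)\cdots(a+b)$ is inverted, and we determine all its terms. If
$b \leq 1$, then no denominators are needed. This is best possible: for each
$b \geq 2$ the Betti numbers can change in characteristic two, and for each
$b \geq 3$ they can change in any prescribed characteristic $p \geq 5$.

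In particular, the $q$-th exterior power of the generic cokernel has a minimal
free resolution over the integers for all sizes of the matrix if and only if
$q \leq 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many modules in commutative algebra are obtained from a matrix by an operation
of multilinear algebra. In order to resolve them one starts with a matrix of
indeterminates and then specializes. Ideally the generic resolution is both
minimal and defined over the integers, since one complex then serves over all
rings. The Eagon-Northcott and the Buchsbaum-Rim complexes have this property.
For minors of lower order the two requirements can conflict, and one has to
find out when they do and which denominators remove the conflict.

In this paper we take up these questions for a family of modules considered by
Buchsbaum and Eisenbud \cite{BE} in 1975. Throughout, $F$ and $G$ are free
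abelian groups of ranks $f \geq g$. We put $V = G^*$ and
$R = \Sym(F \otimes V)$, and we denote by
$\ffi: F \otimes R(-1) \to G \otimes R$ the generic map.

\begin{definition} Let $a \geq 1$ and $b \geq 0$ be integers with
$a+b \leq g$. We denote by $M_{a,b}$ the cokernel of the map
$$
\ffi_{a,b}: \wedge^a F \otimes \wedge^b G \otimes R(-a) \to
\wedge^{a+b} G \otimes R, \qquad
y \otimes z \mapsto (\wedge^a \ffi)(y) \wedge z.
$$
We will use the abbreviations
$$
q = b+1, \qquad r = g-b-1, \qquad i = g-a-b, \qquad N = (a+1)\cdots(a+b).
$$
\end{definition}

Thus $M_{1,q-1} = \wedge^q \coker \ffi$, whereas $M_{a,g-a}$ is the ring
defined by the $a$-minors of $\ffi$. Buchsbaum and Eisenbud resolved the
modules $M_{a,0}$ over $\ZZ$. For the next case, $b=1$, they predicted the
first terms of a minimal free resolution (cf.\ \cite{BE}, p.\ 299). The
problem of finding the minimal free resolution of $\wedge^q \coker \ffi$, and
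more generally of $M_{a,b}$, was taken up again by Kleppe and Mir\'o-Roig
\cite{KMR}, who describe it as longstanding. They resolve the exterior powers
if $f = g+1$. For $\wedge^2 \coker \ffi$ they construct a free resolution if
$f = g+2$ and the first three terms of one if $f \geq g+3$.

Much more is known about the determinantal rings, i.e., the case $i=0$. Their
resolution in characteristic zero is due to Lascoux \cite{L}. A minimal free
resolution over $\ZZ$ exists for $b=1$ by Akin, Buchsbaum and Weyman
\cite{ABW1} and for $b=2$ by Hashimoto \cite{H2}. Hashimoto also proved that
there is none if $b \geq 3$ and $a \geq 2$ \cite{H1}.

Section two collects the background we need. In section three we realize
$M_{a,b}$ as a module of sections on the Grassmannian $X$ of rank $q$
quotients of $G$. Let $0 \to \cR \to G \otimes \cO_X \to \cQ \to 0$ be the
tautological sequence. The method of Kempf, Lascoux and Weyman then gives the
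following.

\begin{proposition} The module $M_{a,b}$ is free over $\ZZ$. Over any field
$K$ it is perfect of grade $q(f-r)$, and
$$
\Tor^{R \otimes K}_{d-t}(M_{a,b} \otimes K, K)_d \cong
H^t(X, \wedge^d(F \otimes \cQ^*) \otimes \wedge^i \cR^*).
$$
\end{proposition}

Section four computes these groups. In characteristic zero this is an
application of Bott's theorem, and the outcome is described by the following
partitions. As usual, $\mu'$ is the conjugate of $\mu$, and exponents indicate
repeated parts.

\begin{definition} \label{admissible} A partition
$\mu = (\mu_1,\ldots,\mu_q)$ with $f \geq \mu_1 \geq \ldots \geq \mu_q \geq 0$
is called {\it admissible} if none of the numbers $\mu_l - l$ belongs to
$\{0,\ldots,r\} \setminus \{a-1\}$. Let $s$ be the number of indices $l$ with
$\mu_l - l > r$. If $s<q$ and $\mu_{s+1} = s+a$, then we put
$$
t(\mu) = sr+a-1, \qquad
\hat\mu = (\mu_1-r,\ldots,\mu_s-r,(s+1)^{r+1},\mu_{s+2},\ldots,\mu_q).
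$$
Otherwise we put
$$
t(\mu) = sr, \qquad
\hat\mu = (\mu_1-r,\ldots,\mu_s-r,(s+1)^{i},s^{a-1},\mu_{s+1},\ldots,\mu_q).
$$
\end{definition}

Bott's theorem fails in positive characteristic, and this is where the
difficulty lies. We show that its conclusion survives for our bundles in two
situations. This leads to our first main result, where $S_\lambda$ denotes the
Schur functor with highest weight $\lambda$.

\begin{theorem} Put $A = \ZZ$ if $b \leq 1$ and $A = \ZZ[1/N]$ if $b \geq 2$.
Then $M_{a,b} \otimes A$ has a graded minimal free resolution over
$R \otimes A$. It has length $q(f-r)$, and its $l$-th term is
$$
\bigoplus_{\substack{\mu \ \mathrm{admissible} \\ |\mu| - t(\mu) = l}}
S_{\mu'} F \otimes S_{\hat\mu} V \otimes (R \otimes A)(-|\mu|).
$$
\end{theorem}

Observe that $N$ does not depend on the size of the matrix. The case $b=1$
extends the existence theorem of \cite{ABW1} from $a = g-1$ to all values of
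$a$.

Section five shows that denominators are needed as soon as $b \geq 2$. In view
of \cite{H2} one might have expected the case $b=2$ to be free of them.

\begin{theorem} \mbox{}
\begin{itemize}
\item[(a)] Let $3 \leq q < g$ and $f \geq g-q+6$. Then the Betti numbers of
$\wedge^q \coker \ffi$ in characteristic $2$ differ from those in
characteristic zero.
\item[(b)] Let $p \geq 5$ be a prime, $a = p-3$, $b \geq 3$, $g = a+b+1$ and
$f \geq 2p-1$. Then the Betti numbers of $M_{a,b}$ in characteristic $p$
differ from those in characteristic zero.
\end{itemize}
Consequently, for a given $b$ the modules $M_{a,b}$ have minimal free
resolutions over $\ZZ$ for all $a, f, g$ if and only if $b \leq 1$.
\end{theorem}

Our results concern the existence of the resolutions and their terms. We do
not give formulas for the maps, nor do we decide for each individual module
with $b \geq 2$ which prime divisors of $N$ have to be inverted.

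In the last section we pass to matrices over arbitrary noetherian rings and
write out the resolutions for $b=1$.


\section{Preliminaries} \label{preliminaries}

We keep the notation of the introduction. Note that $g = q+r$ and
$r-i = a-1$. If $r=0$, then $M_{a,b} \cong \ZZ$ is resolved by the Koszul
complex, and our assertions reduce to the Cauchy formula. Thus we will assume
$r \geq 1$.

A subscript $A$ or $K$ denotes extension of scalars. When working over a field
$K$ we drop it for $F, G$ and $V$. Betti numbers do not change under field
extensions, so we may take $K$ to be algebraically closed.
\bigskip

\noindent {\it Minimal resolutions over subrings of $\QQ$}
\medskip

Let $A \subset \QQ$ be a subring. A graded free resolution over $R_A$ is
called {\it minimal} if the entries of its maps lie in the ideal generated by
the variables. The following criterion is well known (cf.\ \cite{Ro},
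\cite{H1}).

\begin{lemma} \label{criterion} Let $M$ be a finitely generated graded
$R_A$-module which is free over $A$. Then the following conditions are
equivalent:
\begin{itemize}
\item[(a)] $M$ has a minimal free resolution.
\item[(b)] The $A$-modules $\Tor_l^{R_A}(M,A)$ are torsion-free.
\item[(c)] The graded Betti numbers of $M_K$ are the same for $K = \QQ$ and
for all fields $K = A/pA$.
\end{itemize}
\end{lemma}

\begin{proof} The modules in (b) are the homology of the Koszul complex of
$M$, which consists in each degree of free $A$-modules of finite rank. By the
universal coefficient theorem they have $p$-torsion exactly if the Betti
numbers over $A/pA$ and $\QQ$ differ. Hence (b) and (c) are equivalent.
Clearly (a) implies (b).

Assume (b) and choose a free module $L$ with a map $L \to M$ inducing an
isomorphism on $\Tor_0(-,A)$. This map is onto, and its kernel $M'$ satisfies
$\Tor_l(M',A) \cong \Tor_{l+1}(M,A)$. Thus we can continue with $M'$. The
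process stops because $\Tor_l(M,A) = 0$ for $l > fg$.
\end{proof}
\bigskip

\noindent {\it Schur modules}
\medskip

Let $E$ be an $n$-dimensional vector space over $K$. A weight
$\lambda \in \ZZ^n$ is {\it dominant} if it is non-increasing. In this case
$S_\lambda E$ denotes the Schur module of $\GL(E)$ with highest weight
$\lambda$. Its character does not depend on $K$. Symmetric and exterior powers
of $E$ and of $E^*$ are examples. The dual $(S_\lambda E)^*$ is the Weyl
module with highest weight $\lambda^* = (-\lambda_n,\ldots,-\lambda_1)$. If
$S_\lambda E$ is simple, then $(S_\lambda E)^* \cong S_{\lambda^*} E$. We
write $D^m E = (S^m E^*)^*$.

A filtration is called {\it good} if its factors are Schur modules. Their
multiplicities are then determined by the character. We will use the following
facts (cf.\ \cite{J}, Chapter II.4, and \cite{ABW2}).
\begin{itemize}
\item[(G1)] Tensor products and direct summands of modules with a good
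filtration have a good filtration.
\item[(G2)] Let $W$ have a good filtration, and let $\Pi$ be a set of dominant
weights which is closed under going down in the dominance order. Then $W$ has
a submodule $W'$ such that $W'$ has a good filtration with highest weights in
$\Pi$, and $W/W'$ has one with highest weights outside $\Pi$.
\item[(G3)] If $W$ has a good filtration, then
$\Ext^1_{\GL(E)}(\wedge^{c_1} E \otimes \cdots \otimes \wedge^{c_m} E, W) = 0$.
\item[(G4)] If $\lambda$ is a partition, then $S_\lambda E$ is a quotient of
$\wedge^{\lambda'_1} E \otimes \wedge^{\lambda'_2} E \otimes \cdots$.
\end{itemize}
These statements apply to strict polynomial functors, too, because such
functors of degree $d$ correspond to polynomial representations of $\GL(E)$ of
degree $d$ if $n \geq d$ \cite{FS}.

The next lemma is an easy case of the irreducibility criterion of Carter and
James-Murphy \cite{JM}.

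\begin{lemma} \label{simple} Let $K$ have characteristic $p>0$. Let $\tau$ be
a partition with at most $n$ parts such that no box in a row of length at
least two has hook length divisible by $p$. Then $S_\tau E$ is simple.
\end{lemma}

\begin{proof} Remove rows of length one from $\tau$, always $p$ at a time,
until fewer than $p$ remain. The resulting partition $\kappa$ has no hook
length divisible by $p$, so it is the $p$-core of $\tau$. Let $\mu$ be the
highest weight of a composition factor of $S_\tau E$. Then $\mu \leq \tau$,
and $\mu$ has $p$-core $\kappa$ by the linkage principle (\cite{J}, II.6). But
$\tau$ is the least element among the partitions of $|\tau|$ which contain
$\kappa$. Hence $\mu = \tau$, and this weight has multiplicity one.
\end{proof}
\bigskip

\noindent {\it Cohomology on Grassmannians}
\medskip

Let $X_s$ be the Grassmannian of rank $s$ quotients of $G$, with tautological
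sequence $0 \to \cR_s \to G \otimes \cO \to \cQ_s \to 0$. Put
$\cO(1) = \det \cQ_s \cong \det \cR_s^*$. The canonical bundle is $\cO(-g)$.
For $s=q$ we omit the index, so that $X$ has dimension $qr$.

For $w \in \ZZ^g$ we denote by $H^t(w)$ the cohomology of the corresponding
line bundle on the variety of complete flags. Kempf's vanishing theorem
(\cite{J}, II.4.5) says that for dominant $w$ we have $H^0(w) = S_w G$ and
$H^t(w) = 0$ if $t>0$. Its relative version allows us to compute $H^t(w)$ on a
partial flag variety whenever $w$ is dominant on each block. For example,
$$
H^t(\lambda,\kappa) \cong H^t(X_s, S_\lambda \cQ_s \otimes S_\kappa \cR_s)
$$
if $\lambda \in \ZZ^s$ and $\kappa \in \ZZ^{g-s}$ are dominant. Adding the same
integer to all entries of $w$ does not change $\dim H^t(w)$.

\begin{lemma} \label{Bott} Let $K$ be any field. Let
$w = (\lambda,1^j,0^{m-j},\kappa) \in \ZZ^g$, where $m \geq 1$,
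$0 \leq j \leq m$, $\lambda \in \ZZ^s$ is dominant with $s \geq 1$, and
$\kappa$ is either empty or dominant with $\kappa_1 \leq 0$. Then we have:
\begin{itemize}
\item[(a)] If $\lambda_s \geq 1$, then the only non-zero group is
$H^0(w) = S_w G$.
\item[(b)] If $-m \leq \lambda_s \leq 0$, then all groups $H^t(w)$ vanish,
unless $\lambda_s = -j$ and $\lambda_1,\ldots,\lambda_{s-1} \geq 0$. In the
latter case the only non-zero group is
$$
H^j(w) = S_{(\lambda_1,\ldots,\lambda_{s-1},0^{m+1},\kappa)} G.
$$
\item[(c)] If $\lambda_s < -m$, then $H^t(w) = 0$ for $t<m$.
\end{itemize}
\end{lemma}

\begin{proof} In case (a) the weight $w$ is dominant. For the other cases we
work on the flag variety where $(1^j,0^{m-j})$ forms one block and all other
blocks have size one. Merging this block with the entry $\lambda_s$ defines a
$\PP^m$-bundle. Up to a line bundle from the base, our bundle is
$\Omega^j(j+\lambda_s)$, where $\Omega$ is the relative cotangent bundle.

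The Bott formula for $\Omega^j_{\PP^m}(e)$ holds over every field. It shows
that for $e \leq j$ there is cohomology only if $e=0$, in degree $j$, or if
$e < j-m$, in degree $m$. This proves (c), and it proves (b) if
$\lambda_s \neq -j$. If $\lambda_s = -j$, then it gives
$$
H^t(w) \cong H^{t-j}(\lambda_1,\ldots,\lambda_{s-1},0^{m+1},\kappa).
$$
Either the new weight is dominant, or $-m \leq \lambda_{s-1} \leq -1$. In the
second case it has no cohomology by what we have just shown, applied with
$(m+1,0)$ in place of $(m,j)$.
\end{proof}


\section{The cokernels as modules of sections} \label{sections}

From now on we write $M = M_{a,b}$. Our first aim is to identify $M$ with a
module to which the geometric method applies. The required statement is a
version of the second fundamental theorem of invariant theory with one
anticommuting column. It is closely related to the straightening law of
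\cite{GRS}, but we give a direct proof.

\begin{proposition} \label{identification} Over any field $K$ we have for all
$u \geq 0$
$$
H^t(X, \wedge^i \cR^* \otimes S^u(F \otimes \cR^*)) \cong
\left\{ \begin{array}{ll}
[M_K]_u & \mbox{if } t = 0 \\
0 & \mbox{if } t > 0,
\end{array} \right.
$$
compatibly with the action of $R_K$. In particular, $M$ is free over $\ZZ$.
\end{proposition}

\begin{proof} For a vector space $E$ we consider the algebra
$T(E) = \wedge E \otimes \Sym(F \otimes E)$. By (G1) and (G2) the functor $T$
has a subfunctor $T'$ which is filtered by Schur functors with more than $r$
rows, such that $T/T'$ is filtered by Schur functors with at most $r$ rows.
Since $\cR^*$ has rank $r$, we have $T'(\cR^*) = 0$. If $\lambda$ has at most
$r$ rows, then $S_\lambda \cR^*$ has no higher cohomology and
$S_\lambda V \to H^0(X,S_\lambda \cR^*)$ is an isomorphism. Hence $T(\cR^*)$
has no higher cohomology, and
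\begin{equation} \label{quotient}
H^0(X,T(\cR^*)) \cong T(V)/T'(V).
\end{equation}

For $y \in F$ let $\partial_y$ be the $\Sym(F \otimes E)$-linear
antiderivation of $T(E)$ which maps $e \in \wedge^1 E$ to $y \otimes e$. Let
$J(E) \subset T(E)$ be the ideal generated by the images of the natural maps
\begin{equation} \label{minors}
\partial_{y_1} \cdots \partial_{y_u}: \wedge^{r+1} E \to T(E),
\qquad 0 \leq u \leq r+1.
\end{equation}
We claim that $T'(V) = J(V)$. The inclusion $J(V) \subset T'(V)$ follows from
(\ref{quotient}) because $\wedge^{r+1} \cR^* = 0$. We prove the converse in two
steps.

First we show that every natural map $\eta: \wedge^{r+1} \to T$ is a linear
combination of the maps (\ref{minors}). Let $e_1,\ldots,e_{r+1}$ be a basis of
$K^{r+1}$, and let $y_1,\ldots,y_f$ be a basis of $F$. Put $z_{0,l} = e_l$ and
$z_{c,l} = y_c \otimes e_l$ for $c \geq 1$. The map $\eta$ is determined by
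its value at $e_1 \wedge \ldots \wedge e_{r+1}$, which is a linear combination
of the monomials $z_{c_1,1} \cdots z_{c_{r+1},r+1}$. This value must become
zero whenever two of the $e_l$ are identified. Therefore the coefficient of a
monomial vanishes if some $c \geq 1$ occurs twice among the $c_l$, and
permuting the $c_l$ changes the coefficient by a prescribed sign. Thus there
is at most one free coefficient for each subset of $\{1,\ldots,f\}$ with at
most $r+1$ elements. The maps (\ref{minors}) belonging to these subsets are
linearly independent, so they span all natural maps.

Secondly, (G3) and (G4) show that $T'$ is a sum of images of natural maps
$\psi: \wedge^{r+1} \otimes P \to T$, where $P$ is a tensor product of
exterior powers. Fix $x \in P(V)$. Evaluating $\psi$ on $E \oplus V$ gives a
map
$$
\wedge^{r+1} E \to T(E \oplus V) = T(E) \otimes T(V), \qquad
\omega \mapsto \psi(\omega \otimes x),
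$$
which is natural in $E$. By the first step its image lies in
$J(E) \otimes T(V)$. Now take $E = V$ and apply the addition
$V \oplus V \to V$, which induces the multiplication of $T(V)$. We obtain
$\psi(\omega \otimes x) \in J(V)$ for all $\omega \in \wedge^{r+1} V$. This
proves the claim.

Identify $\wedge^j V$ with $\wedge^{g-j} G$. Up to sign, $\partial_y$ becomes
multiplication by $\ffi(y)$, and multiplication by $v \in V$ becomes
contraction with $v$. Moreover, $\wedge^{r+1} V$ becomes $\wedge^b G$ and
$\wedge^i V$ becomes $\wedge^{a+b} G$. Hence
$$
J(V) \cap (\wedge^i V \otimes R_K) =
\sum_{u \geq a} \wedge^{u-a} V \cdot \im \ffi_{u,b}.
$$
By the Leibniz rule, contraction maps $\im \ffi_{u,b}$ into
$\im \ffi_{u-1,b}$. So the sum equals $\im \ffi_{a,b}$, and (\ref{quotient})
gives the assertion on $H^0$.

Finally, $\dim_K [M_K]_u$ is the Euler characteristic of a bundle defined over
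$\ZZ$. Thus it does not depend on $K$, and $M_u$ is a free abelian group.
\end{proof}

Now we can translate Betti numbers into cohomology as in \cite{W}, Chapter 5.
The following two bundles on $X$ are Serre dual to each other:
$$
\cF_d = \wedge^d(F \otimes \cQ^*) \otimes \wedge^i \cR^*, \qquad
\cE_d = \wedge^d(F^* \otimes \cQ)(-g) \otimes \wedge^i \cR.
$$

\begin{corollary} \label{Tor-formula} Over any field $K$ there are
isomorphisms
$$
\Tor^{R_K}_{d-t}(M_K,K)_d \cong H^t(X,\cF_d) \cong H^{qr-t}(X,\cE_d)^*.
$$
\end{corollary}

\begin{proof} The dual of the tautological sequence yields the exact sequence
\begin{equation} \label{Koszul}
0 \to \wedge^d(F \otimes \cQ^*) \to C^0 \to \ldots \to C^d \to 0, \qquad
C^u = \wedge^{d-u}(F \otimes V) \otimes S^u(F \otimes \cR^*).
\end{equation}
Tensor it with $\wedge^i \cR^*$. By Proposition~\ref{identification} we get a
resolution of $\cF_d$ by bundles without higher cohomology, whose global
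sections form the degree $d$ part of the Koszul complex of $M_K$.
\end{proof}

Perfection of modules of this kind has been studied by Bruns and Vetter (cf.\
\cite{BV}, Sections 9 and 13, and \cite{V}). We do not claim the next result
as new, but its proof is short at this point.

\begin{proposition} \label{perfect} Over any field $K$ the module $M_K$ is
perfect of grade $q(f-r)$.
\end{proposition}

\begin{proof} The map $\ffi_{a,b}$ is surjective wherever $\ffi$ has rank at
least $r+1 = g-b$. The ideal of $(r+1)$-minors has grade $q(f-r)$, so the
grade of $M_K \neq 0$ is at least this number. It remains to bound the
projective dimension. Put
$$
\cH = (\wedge^i \cR)(f-g) \cong (\wedge^{r-i} \cR^*)(f-g-1).
$$
Then $\cE_d \cong \cH \otimes \wedge^{e}(F \otimes \cQ^*)$ with $e = qf-d$.
Since $f \geq g$, the bundle $\cH \otimes S^u(F \otimes \cR^*)$ is filtered by
bundles $S_\kappa \cR$ with $\kappa_1 \leq 1$. These have no higher
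cohomology. Indeed, the weight $(0^q,\kappa)$ is dominant if
$\kappa_1 \leq 0$, and it has degree $-1$ on the fibres of a $\PP^1$-bundle if
$\kappa_1 = 1$. Thus (\ref{Koszul}), with $e$ in place of $d$, shows that
$H^{qr-t}(X,\cE_d) = 0$ if $qr-t > e$, i.e., if $d-t > q(f-r)$.
\end{proof}

We will also need to compare matrices with different numbers of rows.

\begin{lemma} \label{summand} Suppose $b \geq 1$. Let $M'$ be the module
$M_{a,b-1}$ over the polynomial ring $R'$ which belongs to the ranks $f$ and
$g-1$. Then $\Tor^{R'}_l(M',\ZZ)$ is a direct summand of $\Tor^R_l(M,\ZZ)$.
\end{lemma}

\begin{proof} Both modules have the same invariants $r$ and $i$. Write
$V = V' \oplus \ZZ v$, and grade everything by the degree in $v$. The
presentation
$$
\wedge^a F \otimes \wedge^{r+1} V \otimes R \to \wedge^i V \otimes R \to M
\to 0
$$
shows that $M$ lives in non-negative degrees and that its part of degree zero
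is $M'$. Hence the Koszul complex of $M'$ is the degree zero part of that of
$M$.
\end{proof}


\section{The minimal free resolutions} \label{resolutions}

We begin with characteristic zero.

\begin{proposition} \label{char-zero} Let $K$ have characteristic zero. Then
$$
\Tor_l^{R_K}(M_K,K)_d \cong
\bigoplus_{\substack{\mu \ \mathrm{admissible} \\ |\mu| = d, \ t(\mu) = d-l}}
S_{\mu'} F \otimes S_{\hat\mu} V.
$$
\end{proposition}

\begin{proof} By the Cauchy formula $\cF_d$ is the direct sum of the bundles
$S_{\mu'} F \otimes \wedge^i \cR^* \otimes S_\mu \cQ^*$ with $|\mu| = d$. We
apply Bott's theorem (\cite{W}, Corollary 4.1.9) to the weight
$(1^i,0^{a-1},\mu)$ of $\GL(V)$. Adding $\rho = (r-1,r-2,\ldots,-q)$ gives
$$
(r,r-1,\ldots,a, \; a-2,\ldots,0, \; \mu_1-1,\ldots,\mu_q-q).
$$
The theorem says that there is no cohomology if this sequence has a repeated
entry, i.e., if $\mu$ is not admissible. Otherwise there is exactly one
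non-zero group. Its degree is the number of inversions of the sequence, and
its highest weight is found by sorting the sequence and subtracting $\rho$. An
entry $\mu_l - l > r$ accounts for $r$ inversions, an entry $\mu_l - l = a-1$
for $a-1$ inversions, and a negative entry for none. Thus the degree is
$t(\mu)$ and the highest weight is $\hat\mu$. We conclude by
Corollary~\ref{Tor-formula}.
\end{proof}

\begin{remark} Once Proposition~\ref{identification} is known, this
computation is of the standard type found in \cite{W}, Chapter 6. For $i=0$ it
is that of Lascoux. The rest of the paper deals with the passage to positive
characteristic.
\end{remark}

Our first observation is that the characteristic has no effect in small
cohomological degrees.

\begin{proposition} \label{low-degrees} Let $W$ be a $\GL_q$-module with a
good filtration, and let $\cW$ be the bundle on $X$ associated to $W$ and
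$\cQ$. Let $0 \leq j \leq r$. Then for $t<r$ the dimension of
$H^t(X,\cW \otimes \wedge^j \cR)$ depends only on the character of $W$, and
not on $K$.
\end{proposition}

\begin{proof} For every integer $c$ the set of dominant weights with
$\lambda_q \geq c$ is closed under going down. By (G2) there are subbundles
$\cW_1 \subset \cW_2 \subset \cW$ such that $\cW_1$, $\cW_2/\cW_1$ and
$\cW/\cW_2$ are filtered by bundles $S_\lambda \cQ$ with
$$
\lambda_q \geq 1, \qquad -r \leq \lambda_q \leq 0, \qquad \lambda_q < -r,
$$
respectively. We tensor with $\wedge^j \cR$ and use Lemma~\ref{Bott} with
$m=r$. By part (c) we may replace $\cW$ by $\cW_2$ without changing the
cohomology in degrees $t<r$. By (a) and (b), $\cW_1 \otimes \wedge^j \cR$ has
cohomology only in degree $0$, and $(\cW_2/\cW_1) \otimes \wedge^j \cR$ has
cohomology only in degree $j$. In both cases the dimension is the sum of the
contributions of the factors, which are independent of $K$. The connecting
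maps vanish, as they take values in the higher cohomology of
$\cW_1 \otimes \wedge^j \cR$.
\end{proof}

For $q \leq 2$ this result and duality will suffice. In general we have to
examine the factors of a good filtration of $\cE_d$. They are the bundles
$$
\cE(\mu) = (S_\mu \cQ)(-g) \otimes \wedge^i \cR,
$$
where $\mu$ is a partition with at most $q$ parts. Let $h$ be the number of
indices $l$ with $\mu_l \geq l$. We put
$$
n = q-h, \qquad \theta = (\mu_{h+1},\ldots,\mu_q), \qquad
\sigma = (q-\theta_n,\ldots,q-\theta_1,n^{a-1},(n-1)^i).
$$
Since $\theta_1 \leq h$, the weight $\sigma \in \ZZ^{n+r}$ is dominant.

\begin{lemma} \label{push-forward} Suppose that $n \geq 1$ and that
$S_\theta K^n$ is simple. Then
$$
H^t(X,\cE(\mu)) \cong H^{t-nr}(X_h, (S_{(\mu_1,\ldots,\mu_h)} \cQ_h)(-g)
\otimes (S_\sigma \cR_h)^*).
$$
\end{lemma}

\begin{proof} Let $Y$ be the variety of flags $\cR \subset \cR_h$, and put
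$\cL = \cR_h/\cR$. The cohomology of $\cE(\mu)$ is that of the bundle
$(S_{(\mu_1,\ldots,\mu_h)} \cQ_h)(-g) \otimes \cH$ on $Y$, where
$$
\cH = S_\theta \cL \otimes (\det \cL)^{-g} \otimes \wedge^i \cR.
$$
The projection $\pi: Y \to X_h$ is a Grassmann bundle of relative dimension
$nr$ with $\omega_\pi = (\det \cL)^{-r} \otimes (\det \cR)^{n}$. By assumption
$(S_\theta \cL)^* \cong S_{\theta^*} \cL$. Therefore
$$
\cH^* \otimes \omega_\pi \cong S_{(q-\theta_n,\ldots,q-\theta_1)} \cL \otimes
S_{(n^{a-1},(n-1)^i)} \cR.
$$
By Kempf's theorem this bundle has direct image $S_\sigma \cR_h$ and no higher
direct images. Relative duality shows that the only non-zero direct image of
$\cH$ is $R^{nr} \pi_* \cH \cong (S_\sigma \cR_h)^*$.
\end{proof}

\begin{proposition} \label{good-primes} Suppose that $K$ has characteristic
$p>0$ and that $p$ does not divide $N$. Then $\dim H^t(X,\cE(\mu))$ is the
same as in characteristic zero, for all $\mu$ and $t$.
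\end{proposition}

\begin{proof} If $n=0$, then $\mu_q - g \geq -r$, and we are done by
Lemma~\ref{Bott}(a) and (b).

Let $n \geq 1$. Since $b!$ divides $N$, we have $p>b$. The diagram of $\theta$
fits into a rectangle with $n$ rows and $h$ columns, so its hook lengths are
at most $n+h-1 = b$. Thus $S_\theta K^n$ is simple by Lemma~\ref{simple}, and
Lemma~\ref{push-forward} applies.

Next we show that $S_\sigma K^{n+r}$ is simple. Subtracting $n-1$ from all
entries of $\sigma$ gives the partition
$$
\tau = (h+1-\theta_n,\ldots,h+1-\theta_1,1^{a-1},0^i).
$$
Its first column has length $n+a-1$. The other columns again fit into a
rectangle with $n$ rows and $h$ columns, so their hook lengths are at most
$b$. If $\tau_l \geq 2$, then $l \leq n$, and the first box of row $l$ has
hook length $\tau_l + n + a - 1 - l$. This number lies between $a+1$ and
$h+n+a-1 = a+b$. Hence it is prime to $p$, and Lemma~\ref{simple} applies.

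We may therefore replace $(S_\sigma \cR_h)^*$ by $S_{\sigma^*} \cR_h$. After
adding $n$ to all entries of the resulting weight we get
$\dim H^t(X,\cE(\mu)) = \dim H^{t-nr}(w)$, where
$$
w = (\mu_1-g+n,\ldots,\mu_h-g+n, \; 1^i, \; 0^{r-i}, \;
\theta_1-h,\ldots,\theta_n-h).
$$
The same equality holds in characteristic zero. If $h=0$, then $w$ is
dominant. Otherwise $\mu_h-g+n \geq q-g = -r$ and $\theta_1 - h \leq 0$, so
$w$ is covered by Lemma~\ref{Bott}(a) or (b). In each case $\dim H^{t-nr}(w)$
is independent of the field.
\end{proof}

We can now prove the existence theorem.

\begin{theorem} \label{existence} Put $A = \ZZ$ if $b \leq 1$ and
$A = \ZZ[1/N]$ if $b \geq 2$. Then $M_A$ has a graded minimal free resolution
$$
0 \to L_{q(f-r)} \to \ldots \to L_1 \to L_0 \to M_A \to 0,
$$
and there are isomorphisms of graded $R_A$-modules
$$
L_l \cong
\bigoplus_{\substack{\mu \ \mathrm{admissible} \\ |\mu| - t(\mu) = l}}
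S_{\mu'} F \otimes S_{\hat\mu} V \otimes R_A(-|\mu|).
$$
\end{theorem}

\begin{proof} By Lemma~\ref{criterion} and Corollary~\ref{Tor-formula} it is
enough to show that the numbers $\dim H^t(X,\cE_d)$ are the same over $\QQ$
and over the fields $K = A/pA$. The length and the terms are then provided by
Propositions \ref{perfect} and \ref{char-zero}.

{\it Case 1}: Let $b \leq 1$, so that $qr \leq 2r$. We have
$\wedge^i \cR^* \cong (\wedge^{r-i} \cR)(1)$, and the bundles
$\wedge^d(F \otimes \cQ^*)$ and $\wedge^d(F^* \otimes \cQ)$ are direct sums of
tensor products of exterior powers of $\cQ^*$ and of $\cQ$, respectively. By
(G1), Proposition~\ref{low-degrees} applies both to $\cE_d$ and to $\cF_d$.
Together with Serre duality it shows that $\dim H^t(X,\cE_d)$ is independent
of $K$ if $t<r$ or $t > qr-r$. This covers all $t \neq r$. The Euler
characteristic does not depend on $K$ either, which settles $t=r$.

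{\it Case 2}: Let $p$ be prime to $N$. By (G1) the bundle $\cE_d$ has a
filtration whose factors are bundles $\cE(\mu)$, with multiplicities $m_\mu$
independent of $K$. Hence
$$
\dim H^t(X,\cE_d) \leq \sum_\mu m_\mu \dim H^t(X,\cE(\mu)).
$$
Over $\QQ$ the filtration splits. So Proposition~\ref{good-primes} shows that
the right-hand side equals $\dim H^t(X_\QQ,\cE_d)$. The reverse inequality
holds by semicontinuity.
\end{proof}


\section{The dependence on the characteristic} \label{dependence}

In this section we show that Theorem~\ref{existence} does not hold over $\ZZ$
for any $b \geq 2$. The obstruction for $b=2$ comes from one cohomology group
on the Grassmannian $X_2$.

In characteristic two we denote by $\cH^{(e)}$ the $e$-th Frobenius pull-back
of a bundle $\cH$. We filter $\Sym \cH$ by the powers of the ideal generated
by the squares. This gives an exact sequence
\begin{equation} \label{Frobenius}
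0 \to \cH^{(1)} \to S^2 \cH \to \wedge^2 \cH \to 0.
\end{equation}
It also gives a filtration of $S^4 \cH$ whose factors, beginning with the
subbundle, are
\begin{equation} \label{S4}
(S^2 \cH)^{(1)}, \qquad \cH^{(1)} \otimes \wedge^2 \cH, \qquad \wedge^4 \cH.
\end{equation}

\begin{lemma} \label{D4} Let $K$ have characteristic two, and let $g \geq 4$.
Then
$$
H^1(X_2, (D^4 \cR_2^*)(2)) \neq 0.
$$
\end{lemma}

\begin{proof} In this proof we write $\cQ = \cQ_2$ and $\cU = \cR_2^*$. Note
that $\cQ^* \cong \cQ(-1)$. By Kempf's theorem the bundles
$S^2 \cQ \otimes \wedge^j \cU$ and $(\wedge^j \cU)(e)$, $e \geq 0$, have no
higher cohomology. Thus (\ref{Frobenius}) gives
$$
H^t(\cQ^{(1)} \otimes \wedge^j \cU) = 0 \quad \mbox{for all} \; t \geq 2, \;
j \geq 0. \leqno(1)
$$
Since $g-2 \geq 2$, Lemma~\ref{Bott}(b) shows that $(S^2 \cQ)(-1)$ and
$(S^4 \cQ)(-2)$ have no cohomology at all. From (\ref{Frobenius}) and
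(\ref{S4}) we get the exact sequences
$$
\begin{array}{c}
0 \to \cQ^{(1)}(-1) \to (S^2 \cQ)(-1) \to \cO \to 0, \\[3pt]
0 \to (S^2 \cQ)^{(1)}(-2) \to (S^4 \cQ)(-2) \to \cQ^{(1)}(-1) \to 0, \\[3pt]
0 \to \cQ^{(2)}(-2) \to (S^2 \cQ)^{(1)}(-2) \to \cO \to 0.
\end{array}
$$
By the first one the cohomology of $\cQ^{(1)}(-1)$ is $K$, placed in degree
one. By the second one that of $(S^2 \cQ)^{(1)}(-2)$ is $K$, placed in degree
two. Now the third sequence yields
$$
H^2(\cQ^{(2)}(-2)) \cong K \quad \mbox{and} \quad
H^t(\cQ^{(2)}(-2)) = 0 \quad \mbox{for} \; t \geq 3. \leqno(2)
$$
Hence the exact sequence
$0 \to \cQ^{(2)}(-2) \to V^{(2)} \otimes \cO(2) \to \cU^{(2)}(2) \to 0$
shows that
$$
H^1(\cU^{(2)}(2)) \cong K. \leqno(3)
$$

Dualizing (\ref{Frobenius}) and (\ref{S4}) we find a surjection
$(D^4 \cU)(2) \to \cU^{(2)}(2)$ whose kernel is filtered by
$$
(\wedge^4 \cU)(2), \qquad (\cU^{(1)} \otimes \wedge^2 \cU)(2), \qquad
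(\wedge^2 \cU)^{(1)}(2).
$$
In view of (3) it suffices to show that $H^2$ vanishes for these three
bundles. For the first one we know this already. For the second one it follows
from (1) and the exact sequence
$$
0 \to \cQ^{(1)} \otimes \wedge^2 \cU \to V^{(1)} \otimes (\wedge^2 \cU)(2) \to
(\cU^{(1)} \otimes \wedge^2 \cU)(2) \to 0.
$$
For the third one we use the exact sequence
$$
0 \to (D^2 \cQ^*)^{(1)}(2) \to V^{(1)} \otimes \cQ^{(1)} \to
(\wedge^2 V)^{(1)} \otimes \cO(2) \to (\wedge^2 \cU)^{(1)}(2) \to 0.
$$
Here $H^2(\cO(2)) = 0$, and $H^3(\cQ^{(1)}) = 0$ by (1). The bundle on the
left has the subbundle $\cO$ with quotient $\cQ^{(2)}(-2)$, so its $H^4$
vanishes by (2). This gives the required vanishing.
\end{proof}

\begin{theorem} \label{char-two} Let $3 \leq q < g$ and $f \geq g-q+6$. Then
the Betti numbers of $\wedge^q \coker \ffi$ in characteristic two differ from
those in characteristic zero. In particular, this module has no minimal free
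resolution over $\ZZ$.
\end{theorem}

\begin{proof} We have $a=1$ and $i = r = g-q$. We must show that
$\Tor^R(M,\ZZ)$ has $2$-torsion. By Lemma~\ref{summand} we may assume $q=3$.
Put $d = r+6$. Then $d \leq f$ and $\cF_d \cong \wedge^d(F \otimes \cQ^*)(1)$.

An admissible partition with $t(\mu) > r$ satisfies $\mu_2 \geq r+3$, hence
$|\mu| \geq 2r+6 > d$. Thus in characteristic zero
$$
H^t(X,\cF_d) = 0 \quad \mbox{for all} \; t > r. \leqno(*)
$$
Suppose that $(*)$ also holds in characteristic two. Since exterior algebras
are Koszul, the dual of the bar complex provides an exact sequence
$$
0 \to B_1 \to \ldots \to B_d \to S^d \cQ^* \to 0, \qquad
B_m = \bigoplus_{\substack{c_1+\ldots+c_m = d \\ c_1,\ldots,c_m \geq 1}}
\wedge^{c_1} \cQ^* \otimes \cdots \otimes \wedge^{c_m} \cQ^*.
$$
Each of these tensor products is a direct summand of
$\wedge^d(F \otimes \cQ^*)$ because $f \geq d$. Therefore $(*)$ implies that
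$H^t(X,(S^d \cQ^*)(1)) = 0$ for all $t>r$.

On the other hand, let $Y$ be the variety of flags $\cR \subset \cR_2$, and put
$\cL = \cR_2/\cR$. The projection $Y \to X$ is the bundle of lines in $\cQ$.
Thus $\cL^{-d}$ has direct image $S^d \cQ^*$ and no higher direct images.
Using $\det \cQ \cong \cL \otimes \det \cQ_2$ we obtain
$$
H^t(X,(S^d \cQ^*)(1)) \cong H^t(Y, \cL^{-r-5} \otimes \det \cQ_2).
$$
The projection $Y \to X_2$ is the $\PP^r$-bundle of rank one quotients of
$\cR_2$. The only non-zero direct image of $\cL^{-r-5}$ is the $r$-th one, and
it equals $D^4 \cR_2^* \otimes \det \cR_2^*$. It follows that
$$
H^{r+1}(X,(S^d \cQ^*)(1)) \cong H^1(X_2,(D^4 \cR_2^*)(2)).
$$
This group is non-zero by Lemma~\ref{D4}, a contradiction.
\end{proof}

Combining this with Theorem~\ref{existence} gives the announced dichotomy.

\begin{corollary} \label{dichotomy} For an integer $b \geq 0$ the following
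conditions are equivalent:
\begin{itemize}
\item[(a)] $M_{a,b}$ has a minimal free resolution over $\ZZ$ for all
$a \geq 1$ and $f \geq g \geq a+b$.
\item[(b)] $\wedge^{b+1} \coker \ffi$ has a minimal free resolution over $\ZZ$
for all $f \geq g \geq b+1$.
\item[(c)] $b \leq 1$.
\end{itemize}
\end{corollary}

\begin{remark} (i) The smallest case of Theorem~\ref{char-two} is the third
exterior power of the cokernel of a generic $4 \times 7$ matrix. The
additional syzygies found in the proof have degree $7$. This module has rank
one over the ring defined by the $2$-minors. Divisorial modules over these
rings have been studied by Kustin \cite{K}.

(ii) The module $\wedge^3 \coker \ffi$ is supported on the variety defined by
the $(g-2)$-minors. By \cite{H2} the coordinate ring of this variety does have
a minimal free resolution over $\ZZ$. Thus the torsion found above is not
inherited from the ring.
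\end{remark}

One might still hope to replace $N$ by a number which depends only on $b$. We
show that this is impossible if $b \geq 3$. The proof uses the following
result of Carter and Lusztig \cite{CL}. Let $\nu$ and $\nu - e_j + e_k$ be
dominant weights of a general linear group, where $j<k$, and suppose
$$
\nu_j - \nu_k + k - j \equiv 1 \pmod p.
$$
Then in characteristic $p$ there is a non-zero map from the Weyl module with
highest weight $\nu - e_j + e_k$ to the Weyl module with highest weight $\nu$.

\begin{theorem} \label{char-p} Let $p \geq 5$ be a prime, $a = p-3$,
$b \geq 3$, $g = a+b+1$ and $f \geq 2p-1$. Then the Betti numbers of $M_{a,b}$
in characteristic $p$ differ from those in characteristic zero.
\end{theorem}

\begin{proof} By Lemma~\ref{summand} we may assume $b=3$. Then $q=4$, $i=1$,
$r = p-3$ and $g = p+1$. Put $d = 2p-1$.

Over $\ZZ_{(p)}$ the bundle $S^{p-1} \cQ \otimes S^{p-1} \cQ \otimes \cQ$ is a
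direct summand of $\cQ^{\otimes d}$, hence of $\wedge^d(F^* \otimes \cQ)$.
Recall that the $p$-blocks of the symmetric group on $d$ letters are indexed
by $p$-cores (\cite{JK}, 6.1.21) and that their central idempotents have
coefficients in $\ZZ_{(p)}$. Let $\cW$ be the image of the above summand under
the idempotent of the core $(p-1)$. The partitions of $d$ with this core are
$(2p-1)$ and $(p-1,p-u,1^u)$ for $1 \leq u \leq p-1$. By Pieri's rule exactly
two of them occur in our tensor product, each with multiplicity one, namely
$$
\alpha = (2p-1) \quad \mbox{and} \quad \beta = (p-1,p-1,1).
$$
Put $\cE = \cW(-g) \otimes \cR$. This is a direct summand of $\cE_d$ over
$\ZZ_{(p)}$. By semicontinuity, applied to the complementary summand, it
suffices to show that $H^{2r}(X,\cE)$ vanishes over $\QQ$ but not in
characteristic $p$. Over both fields (G1) and (G2) provide an exact sequence
$$
0 \to \cE(\beta) \to \cE \to \cE(\alpha) \to 0.
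$$
For $\alpha$ we have $n=3$ and $\theta = 0$. So Lemma~\ref{push-forward} shows
that $\cE(\alpha)$ has no cohomology in degrees less than $3r$. For $\beta$ we
have $h=n=2$, $\theta = (1,0)$ and $\sigma = (4,3,2^{p-4},1)$. The same lemma
gives
$$
H^{2r}(X,\cE) \cong H^{2r}(X,\cE(\beta)) \cong
H^0(X_2, (S_\sigma \cR_2)^*(-2)).
$$
The last bundle is associated to $\cR_2$ and the Weyl module with highest
weight
$$
\nu = (1,0^{p-4},-1,-2) \in \ZZ^{p-1}.
$$
Over $\QQ$ it equals $S_\nu \cR_2$. It has no non-zero section because
$(0,0,\nu)$ is not dominant. In characteristic $p$ the result of Carter and
Lusztig applies with $j=1$ and $k = p-1$, since
$\nu_1 - \nu_{p-1} + p-2 = p+1$. The Weyl module with highest weight
$(0^{p-3},-1,-1)$ is the second exterior power of the dual of the standard
module, which is simple. Thus our bundle contains $\wedge^2 \cR_2^*$, and so it
has a non-zero section.
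\end{proof}


\section{Some applications} \label{applications}

So far the map has been generic. We now specialize it, and we make the case
$b=1$ explicit.
\bigskip

\noindent {\it Maps over noetherian rings}
\medskip

\begin{corollary} \label{specialization} Let $B$ be a noetherian ring. If
$b \geq 2$, then assume that $N$ is a unit in $B$. Let $\psi: B^f \to B^g$ be a
map whose $(g-b)$-minors generate a proper ideal of grade $(b+1)(f-g+b+1)$.
Then the cokernel of
$$
\psi_{a,b}: \wedge^a B^f \otimes \wedge^b B^g \to \wedge^{a+b} B^g
$$
has a free resolution whose terms have the ranks given in
Theorem~\ref{existence}. If $B$ is local and the entries of $\psi$ lie in its
maximal ideal, then this resolution is minimal.
\end{corollary}

\begin{proof} The entries of $\psi$ define a homomorphism $R_A \to B$. The
complex $L_\bullet$ of Theorem~\ref{existence} becomes split exact after
inverting any $(g-b)$-minor of $\ffi$. Hence $L_\bullet \otimes_{R_A} B$ is
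exact at every prime ideal at which the depth of $B$ is less than $q(f-r)$.
This number is the length of the complex, so the complex is acyclic by the
acyclicity lemma of Peskine and Szpiro \cite{PS}. The entries of its maps lie
in the ideal generated by the entries of $\psi$, which gives the last claim.
\end{proof}
\bigskip

\noindent {\it The resolutions for $b=1$}
\medskip

This is the case for which Buchsbaum and Eisenbud predicted the first terms.
Listing the admissible partitions with two parts we obtain all the terms, over
any ring. For $a=1$ we get the resolution of $\wedge^2 \coker \ffi$.

\begin{corollary} \label{b=1} Let $1 \leq a \leq g-1$ and $i = g-a-1$. The
minimal free resolution of $M_{a,1}$ over $\ZZ$ has length $2(f-g+2)$. Its
$l$-th term is the direct sum of the modules
$S_{\mu'} F \otimes S_{\hat\mu} V \otimes R(-|\mu|)$ given by the following
table, in which $g \leq m \leq f$:
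$$
\begin{array}{l|c|l}
\mu & l & \hat\mu \\ \hline
(0,0) & 0 & (1^i) \\
(a,0) & 1 & (1^{g-1}) \\
(a,1) & 2 & (1^g) \\
(m,u), \ u = 0,1 & m+u-g+2 & (m-g+2,2^i,1^{a-1},u) \\
(m,a+1) & m-g+4 & (m-g+2,2^{g-1}) \\
(m,u), \ g+1 \leq u \leq m & m+u-2g+4 & (m-g+2,u-g+2,3^i,2^{a-1})
\end{array}
$$
\end{corollary}

\begin{example} (i) Let $f=g$ and $a = g-1$. Then $M_{a,1}$ is defined by the
submaximal minors of a square matrix. The table gives the ranks
$1, \, g^2, \, 2g^2-2, \, g^2, \, 1$ of the Gulliksen-Neg{\aa}rd complex.

(ii) Let $g=3$, $f=5$ and $a=1$. Then we obtain the following minimal free
resolution over $\ZZ$:
$$
\begin{array}{c}
0 \to R(-10)^3 \to R(-9)^{15} \to R(-7)^{60} \oplus R(-8)^{15} \to
R(-6)^{210} \to R(-5)^{294} \\[4pt]
\to R(-4)^{210} \to R(-2)^{15} \oplus R(-3)^{60} \to R(-1)^{15} \to R^3 \to
\wedge^2 \coker \ffi \to 0.
\end{array}
$$
By Corollary~\ref{specialization} it remains exact for every $3 \times 5$
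matrix over a noetherian ring whose $2$-minors generate a proper ideal of
grade $8$.
\end{example}


\end{document}
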